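\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\Om}{\Omega}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\B}{\mathcal B}
\newcommand{\bd}{\mathrm{b}}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\no}[1]{\|{#1}\|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rre}{Re}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Local regularity of the Bergman projection]{A short proof of local regularity for the Bergman projection on domains with good dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}
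\subjclass[2020]{Primary 32A25, Secondary 32A36, 32T25}

\begin{abstract}
We give a short proof of the theorem of Khanh and Raich that Condition R and good anisotropic dilations imply local $L^p$-Sobolev and H\"older estimates for the Bergman projection. One integral estimate, obtained from $L^2$ bounds on dyadic shells, replaces the anisotropic pointwise estimates of the kernel, and only a weak form of the pseudolocal hypothesis is used. We then examine the hypothesis itself, and show by an example that the conclusion does not hold on all $h$-extendible domains.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Om\subset\C^n$ is a smoothly bounded pseudoconvex domain. Its Bergman projection is the orthogonal projection $B$ from $L^2(\Om)$ to the subspace $A^2(\Om)$ of holomorphic functions. In terms of the Bergman kernel,
\[
Bv(z)=\int_\Om\B(z,w)v(w)\,dw .
\]
The domain satisfies \emph{Condition R} of Bell and Ligocka \cite{BeLi80} if each $s\ge0$ admits an $M$ for which $B:L^2_{s+M}(\Om)\to L^2_s(\Om)$ is bounded.

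We are concerned with the passage from $L^2$ information of this kind to estimates in the Sobolev spaces $L^p_s$ and the H\"older--Zygmund spaces $\Lambda_s$. Such estimates are classical on strongly pseudoconvex domains \cite{PhSt77}, on domains of finite type in $\C^2$ \cite{McN89,NRSW89}, and on convex domains of finite type \cite{McSt94}. An axiomatic treatment of the $L^p$ case, starting from pointwise kernel bounds, is given in \cite{KLT}. Khanh and Raich \cite{KR} derived local estimates from Condition R and a scaling hypothesis. Our aim is to simplify the proof of their theorem.

We write $r$ for the signed distance to $\bd\Om$, negative in $\Om$, and $d=|r|$. Balls are denoted by $\BB(z,\rho)$, and $\BB_\rho=\BB(0,\rho)$. The norm of $L^p(\Om)$ is $\no{\cdot}_p$, and $p'$ is the exponent conjugate to $p$. We put $|D^kg|=\sum_{|\alpha|\le k}|\partial^\alpha g|$, so that \emph{lower order derivatives are included}. Derivatives of $\B(z,w)$ act on $z$. Constants implied by $\les$ may depend on the domain and on fixed exponents, cutoffs and compact sets, but not on the points, scales or functions being estimated.

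\begin{definition}\label{def:good}
Let $\xi\in\bd\Om$. Consider coordinates, obtained by a translation and a unitary map, in which $\xi=0$ and $e_1=(1,0,\dots,0)$ is the outer normal. Consider also nondecreasing functions $\phi_1,\dots,\phi_n$ on $(0,1]$ with $\phi_j(1)=1$, $\phi_j(\delta)/\delta$ nonincreasing, and $\phi_1(\delta)=\delta$. Put
\[
\Phi_\delta(z)=\Big(\frac{z_1}{\phi_1(\delta)},\dots,\frac{z_n}{\phi_n(\delta)}\Big),\qquad
\Om_\delta=\Phi_\delta(\Om),\qquad r_\delta=\delta^{-1}\,r\circ\Phi_\delta^{-1},
\]
and let $B_\delta$ be the Bergman projection of $\Om_\delta$. We call $\Phi_\delta$ a \emph{good anisotropic dilation at $\xi$} if there are constants $A\ge2$, $\rho_*,\delta_*\in(0,1)$ and $C_{\rho,s}$ such that, for $0<\delta\le\delta_*$:
\begin{enumerate}
\item $|\nabla r_\delta|\le A$ on $\BB_{\rho_*}$;
\item for $0<\rho\le\rho_*$, $s\in\mathbb N$, and every $u\in L^2(\Om_\delta)$ that vanishes on $\Om_\delta\cap\BB_\rho$,
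\begin{equation}\label{eq:hyp}
\no{B_\delta u}_{L^2_s(\Om_\delta\cap\BB_{\rho/2})}\le C_{\rho,s}\no{u}_{L^2(\Om_\delta)} .
\end{equation}
\end{enumerate}
A set $S\subset\bd\Om$ is a \emph{set of good anisotropic dilation points} if each $\xi\in S$ has such a dilation, with constants that can be kept fixed on compact subsets of $S$. The coordinates and the functions $\phi_j$ may depend on $\xi$ in any way.
\end{definition}

This differs in two respects from the wording of \cite[Definition 1.1]{KR}. First, in place of \eqref{eq:hyp} that definition requires, for all $s,m>0$ and a suitable $M$,
\begin{equation}\label{eq:KR}
\no{\chi_1B_\delta u}_{L^2_s(\Om_\delta)}\les\no{\chi_2u}_{L^2_{s+M}(\Om_\delta)}+\no{\chi_3B_\delta u}_{L^2_{-m}(\Om_\delta)} .
\end{equation}
Here $\chi_1\prec\chi_2\prec\chi_3$ are arbitrary cutoffs in a fixed neighborhood of $0$, and $\chi\prec\chi'$ means that $\chi'=1$ on $\supp\chi$. Taking $\chi_1=1$ on $\BB_{\rho/2}$ and $\supp\chi_3\subset\BB_\rho$ shows that \eqref{eq:KR} implies \eqref{eq:hyp}. Second, we have made the local uniformity in $\xi$ explicit. It is used tacitly in \cite[Lemma 4.1]{KR}, where one constant serves for all base points in a compact set.

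The following estimate is all that we take from the dilations.

\begin{theorem}\label{thm:kernel}
Let $U\subset\C^n$ be open, and suppose that $\bd\Om\cap U$ is a (possibly empty) set of good anisotropic dilation points. Fix a compact set $K\subset U$, an integer $k\ge0$, and numbers $-\frac12<a<k$ and $\epsilon>0$. Then for $z\in K\cap\Om$,
\begin{align}
\int_\Om|D^k\B(z,w)|\,d(w)^a\,dw&\les d(z)^{a-k},\label{eq:row}\\
\no{D^k\B(z,\cdot)}_{L^2(\Om\setminus\BB(z,\epsilon))}&\les1 .\label{eq:far}
\end{align}
\end{theorem}

From it we deduce the main theorem of Khanh and Raich.

\begin{theorem}\label{thm:main}
Suppose that $\Om$ satisfies Condition R and that $U$ is as in Theorem \ref{thm:kernel}. Let $\chi_0,\chi_1\in C_c^\infty(U)$ with $\chi_0\prec\chi_1$. Then
\begin{align*}
\no{\chi_0Bv}_{L^p_s(\Om)}&\les\no{\chi_1v}_{L^p_s(\Om)}+\no{v}_p &&(1<p<\infty,\ s\ge0),\\
\no{\chi_0Bv}_{\Lambda_s(\Om)}&\les\no{\chi_1v}_{\Lambda_s(\Om)}+\no{v}_\infty &&(s>0)
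\end{align*}
whenever the right-hand sides are finite.
\end{theorem}

This contains \cite[Theorem 1.3]{KR}. It does so even if that statement is read with no uniformity in $\xi$, although for a degenerate reason: with its purely local error term, \eqref{eq:KR} cannot hold at any boundary point (Proposition \ref{prop:literal}). It therefore matters that our proof uses only \eqref{eq:hyp}, which has the customary error term $\no{u}_{L^2}$ and can be satisfied (Remark \ref{rem:ball}).

The proof in \cite{KR} begins with two off-diagonal smoothness theorems of Kerzman--Boas type \cite{Ker72,Boa87}. It obtains pointwise bounds for all derivatives of $\B$ in terms of a nonisotropic distance, and integrates these bounds one variable at a time. Following \cite{McSt94}, it then moves derivatives across the kernel by iterated normal integrals and tangential vector fields. We need none of these steps. One application of \eqref{eq:hyp} at each scale and the Cauchy--Schwarz inequality give Theorem \ref{thm:kernel}. The restriction $a>-\frac12$ that this entails is harmless in Schur's test. A one-line identity converts smoothness of $v$ into vanishing at the boundary. Finally, we estimate many more derivatives of $Bv$ than are asked for, against a compensating power of $d$. A single weighted inequality then yields both conclusions of Theorem \ref{thm:main}.

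The tools themselves are not new. Scaling of pseudolocal estimates goes back to \cite{McN89,NRSW89}, and summing $L^2$ bounds over dyadic shells is a standard device for singular integrals. Schur's test with powers of $d$ and the final step for $\Lambda_s$ are as in \cite{McSt94,KR}. Lemma \ref{lem:bell} is a form of Bell's lemma \cite{Bel81}; for related identities and weighted norms see \cite{Lig86,HMS,Her}.

It is also asserted in \cite[Theorem 1.5]{KR} that these estimates hold on every bounded $h$-extendible domain, that is, whenever the Catlin and D'Angelo multitypes agree at each boundary point \cite{Yu94}. We do not recover this application, and in fact it fails.

\begin{theorem}\label{thm:example}
Let $P(\zeta)=|\zeta_1|^8+|\zeta_2|^8+|\zeta_3|^8+|\zeta_1^2\zeta_2\zeta_3|^2$. The domain
\[
\Om=\{(z_1,\zeta)\in\C\times\C^3:\ |z_1|^2+P(\zeta)+|\zeta|^{10}<1\}
\]
is smoothly bounded, pseudoconvex and $h$-extendible. Its Bergman projection is unbounded on $L^p(\Om)$ for every $p\in(1,\infty)$ other than $2$.
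\end{theorem}

Thus no hypothesis that all $h$-extendible domains satisfy can replace Definition \ref{def:good} in Theorem \ref{thm:main}.

Sections \ref{sec:kernel} and \ref{sec:main} contain the whole proof of Theorem \ref{thm:main}. The textbook facts about function spaces that it uses are stated in the Appendix. Section \ref{sec:hyp}, on the hypothesis, and Section \ref{sec:example}, on the example, are not needed for that proof.

\section{Proof of Theorem \ref{thm:kernel}}\label{sec:kernel}

Choose $\eta>0$ so that the closed $\eta$-neighborhood $K_\eta$ of $K$ lies in $U$ and $\{d\le\eta\}$ lies in a tubular neighborhood of $\bd\Om$. Fix the constants of Definition \ref{def:good} for $K_\eta\cap\bd\Om$. Then fix $\rho\le\min\{\rho_*,\eta,\epsilon/2\}$ so small that $|\nabla r-\nabla r(\xi)|\le\frac12$ on $\BB(\xi,\rho)$ for all $\xi\in\bd\Om$. Note that $d^a\in L^2(\Om)$.

If $d(z)\ge\rho\delta_*/4$, Cauchy's estimates give $|D^kBu(z)|\les\no{u}_2$. By duality $\no{D^k\B(z,\cdot)}_2\les1$, and both assertions follow. So assume that
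\[
\delta_0:=4d(z)/\rho<\delta_* .
\]
We use the coordinates and the dilation at the boundary point nearest to $z$, so that $z=-d(z)e_1$. Put
\[
Q_\delta=\Om\cap\Phi_\delta^{-1}(\BB_\rho),\qquad J(\delta)=\phi_1(\delta)\cdots\phi_n(\delta).
\]
The monotonicity assumptions give $\delta\le\phi_j(\delta)\le1$ and $J(2\delta)\le2^nJ(\delta)$. In particular, $Q_\delta\subset\BB_\rho\subset\BB(z,\epsilon)$.

\medskip\noindent\emph{Step 1: $L^2$ bounds.} We claim that
\begin{equation}\label{eq:tail}
\no{D^k\B(z,\cdot)}_{L^2(\Om\setminus Q_\delta)}\les\delta^{-k}J(\delta)^{-1}\qquad(\delta_0\le\delta\le\delta_*),
\end{equation}
and that for $\delta=\delta_0$ the norm may be taken over all of $\Om$.

Since $r_\delta(-te_1)=-t$ for $0<t\le\rho/4$ and $|\nabla r_\delta|\le A$, the fixed convex open set
\[
\Gamma=\bigcup_{0<t\le\rho/4}\BB(-te_1,t/A)
\]
lies in $\Om_\delta\cap\BB_{\rho/2}$. It contains $\hat z=\Phi_\delta(z)=-(d(z)/\delta)e_1$. For $u\in L^2(\Om)$ let $\hat u=u\circ\Phi_\delta^{-1}$. As $\Phi_\delta$ is linear, $Bu=(B_\delta\hat u)\circ\Phi_\delta$. If $u$ vanishes on $Q_\delta$, then the chain rule, Sobolev's lemma on $\Gamma$, and \eqref{eq:hyp} give
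\[
|D^kBu(z)|\les\delta^{-k}|D^kB_\delta\hat u(\hat z)|\les\delta^{-k}\no{\hat u}_{L^2(\Om_\delta)}=\delta^{-k}J(\delta)^{-1}\no{u}_2 .
\]
When $\delta=\delta_0$ the same holds for every $u$, by Cauchy's estimates on $\BB(\hat z,\rho/(4A))\subset\Gamma$. The claim follows by duality. The case $\delta=\delta_*$ gives \eqref{eq:far}, because $J(\delta_*)\ge\delta_*^n$.

\medskip\noindent\emph{Step 2: summation.} On $\BB_\rho$ we have $|r_\delta|\le A$ and, by the choice of $\rho$, $\partial r_\delta/\partial\Rre w_1\ge\frac12$. Integrating first in $\Rre w_1$ and using $2a>-1$, we get
\begin{equation}\label{eq:vol}
\no{d^a}_{L^2(Q_\delta)}\le\delta^aJ(\delta)\Big(\int_{\BB_\rho}|r_\delta(w)|^{2a}\,dw\Big)^{1/2}\les\delta^aJ(\delta).
\end{equation}
Let $\delta_i=2^i\delta_0$, and let $I$ be the last index with $\delta_I\le\delta_*$. Split $\Om$ into $Q_{\delta_0}$, the shells $Q_{\delta_{i+1}}\setminus Q_{\delta_i}$ for $0\le i<I$, and $\Om\setminus Q_{\delta_I}$. Apply the Cauchy--Schwarz inequality on each piece. The last piece contributes $O(1)$ by \eqref{eq:tail}, since $\delta_I>\delta_*/2$. On the others, the factors $J$ in \eqref{eq:tail} and \eqref{eq:vol} cancel up to $2^n$. As $a<k$,
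\[
\int_\Om|D^k\B(z,w)|\,d(w)^a\,dw\les1+\sum_{i\ge0}\delta_i^{a-k}\les d(z)^{a-k}.
\]
This is \eqref{eq:row}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By the mean value property, $\B(\cdot,z)=B\psi_z$, where $\psi_z$ is a fixed radial bump of integral one, rescaled to $\BB(z,d(z)/2)$. Each Sobolev norm of $\psi_z$ is bounded by a power of $1/d(z)$. Hence Condition R and Sobolev's lemma show that $\B(z,\cdot)\in C^\infty(\overline\Om)$ and that $|\B(z,w)|\les d(z)^{-N}$ for some $N>0$. By Cauchy's estimates,
\begin{equation}\label{eq:crude}
|D^k\B(z,w)|\les d(z)^{-N-k}\qquad(z,w\in\Om,\ k\ge0).
\end{equation}
In particular, $Bv$ is defined and holomorphic for every $v\in L^1(\Om)$.

Choose $\chi\in C_c^\infty(\{\chi_1\ne0\})$ equal to $1$ on an $\epsilon$-neighborhood of $\supp\chi_0$, and let $K=\supp\chi$. Then $\tilde\chi=\chi/\chi_1$ is smooth, and
\begin{equation}\label{eq:split}
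\chi_0Bv=T(\chi_1v)+Ev,\qquad\text{where}\quad Tg=\chi_0B(\tilde\chi g),\quad Ev=\chi_0B((1-\chi)v).
\end{equation}

\subsection{Weighted estimates}
In this subsection $k$ and $m$ are nonnegative integers.

\begin{lemma}\label{lem:schur}
Let $1<p\le\infty$ and $k>mp'$. If $f$ vanishes outside $K$, then
\[
\no{d^{k-m}D^kBf}_{L^p(K\cap\Om)}\les\no{d^{-m}f}_p .
\]
\end{lemma}

\begin{proof}
For $p=\infty$ this is \eqref{eq:row} with $a=m$. For $p<\infty$ put
\[
G(z,w)=d(z)^k|D^k\B(z,w)|,\qquad a=mp'-\frac1{2p},\qquad b=\frac1{2p'} .
\]
Then $-\frac12<a<k$ and $a(p-1)=mp-b$. For $z\in K\cap\Om$, H\"older's inequality and \eqref{eq:row} give
\begin{equation}\label{eq:holder}
\begin{split}
\big(d(z)^k|D^kBf(z)|\big)^p&\le\Big(\int_\Om G(z,w)d(w)^a\,dw\Big)^{p-1}\int_\Om G(z,w)|f(w)|^pd(w)^{b-mp}\,dw\\
&\les d(z)^{mp-b}\int_\Om G(z,w)|f(w)|^pd(w)^{b-mp}\,dw .
\end{split}
\end{equation}
By Cauchy's estimates, $G(z,w)$ is at most a constant times the mean of $|\B(\cdot,w)|$ over $\BB(z,d(z)/2)$, and $d$ is comparable to $d(z)$ on that ball. So Fubini's theorem, the symmetry of $|\B|$, and \eqref{eq:row} with no derivatives and exponent $-b$ give
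\[
\int_\Om G(z,w)d(z)^{-b}\,dz\les\int_\Om|\B(w,\zeta)|\,d(\zeta)^{-b}\,d\zeta\les d(w)^{-b}\qquad(w\in K\cap\Om).
\]
Now multiply \eqref{eq:holder} by $d(z)^{-mp}$ and integrate over $K\cap\Om$.
\end{proof}

\begin{lemma}\label{lem:bell}
If $|D^mg|\in L^1(\Om)$ and $g$ vanishes outside $K$, then $Bg=Bf$ for a function $f$ that vanishes outside $K$ and satisfies $|f|\les d^m|D^mg|$.
\end{lemma}

\begin{proof}
Near $\bd\Om$, the vector field $L=4\sum_j\frac{\partial r}{\partial\bar w_j}\frac{\partial}{\partial w_j}$ is smooth and $Lr=|\nabla r|^2=1$. Let $L^t$ be its formal transpose, and let $\theta$ be a cutoff supported in this region and equal to $1$ near $\bd\Om$. The function $h=\B(z,\cdot)$ is antiholomorphic, so $Lh=0$. Hence, for $0\le j<m$ and $g_j=(L^t)^j(\theta g)$,
\[
\int_\Om h\,\frac{r^j}{j!}\,g_j=\int_\Om L\Big(h\,\frac{r^{j+1}}{(j+1)!}\Big)g_j=\int_\Om h\,\frac{r^{j+1}}{(j+1)!}\,g_{j+1}.
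\]
There is no boundary term because $r=0$ on $\bd\Om$. Take $f=(1-\theta)g+r^mg_m/m!$.
\end{proof}

Apply Lemma \ref{lem:bell} to $\tilde\chi g$, and then use Lemma \ref{lem:schur} and the Leibniz rule. The result is our main inequality:
\begin{equation}\label{eq:T}
\no{d^{k-m}D^kTg}_p\les\no{D^mg}_p\qquad(1<p\le\infty,\ k>mp').
\end{equation}

\begin{lemma}\label{lem:E}
Let $1<p\le\infty$. For each $m$ and all large $k$, $\no{d^{k-m}D^kEv}_\infty\les\no{v}_p$.
\end{lemma}

\begin{proof}
As $\Om$ is bounded, we may assume $p\le2$. For $z\in\Om\cap\supp\chi_0$, the function $(1-\chi)v$ vanishes on $\BB(z,\epsilon)$. The $L^2$ bound \eqref{eq:far} and the $L^\infty$ bound \eqref{eq:crude} give
\[
|D^kEv(z)|\les\no{D^k\B(z,\cdot)}_{L^{p'}(\Om\setminus\BB(z,\epsilon))}\no{v}_p\les d(z)^{-(N+k)(1-2/p')}\no{v}_p .
\]
Since $N$ is independent of $k$, we have $(N+k)(1-2/p')\le k-m$ for large $k$.
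\end{proof}

\subsection{Local $L^p_s$ estimates}
Let $1<p<\infty$. By \eqref{eq:T} and Hardy's inequality \eqref{eq:hardy}, $T$ is bounded on $L^p_m(\Om)$ for every integer $m\ge0$. By interpolation, it is bounded on $L^p_s(\Om)$ for every $s\ge0$. By Lemma \ref{lem:E} and \eqref{eq:hardy}, $E$ maps $L^p(\Om)$ boundedly into every $L^p_m(\Om)$. The first estimate of the theorem now follows from \eqref{eq:split}.

\subsection{Local H\"older estimates}
Fix an integer $m>s$ and let $k=m+1$. Given $g\in\Lambda_s(\Om)$ and $z\in\Om$, take $g_t$ as in \eqref{eq:approx} with $t=d(z)$. Apply \eqref{eq:T} with $p=\infty$ to $g_t$, and also, with $0$ in place of $m$, to $g-g_t$:
\[
|D^kTg(z)|\les t^{m-k}\no{D^mg_t}_\infty+t^{-k}\no{g-g_t}_\infty\les d(z)^{s-k}\no{g}_{\Lambda_s(\Om)} .
\]
By \eqref{eq:HL}, $T$ is bounded on $\Lambda_s(\Om)$. By Lemma \ref{lem:E} and \eqref{eq:HL}, $E$ maps $L^\infty(\Om)$ boundedly into $\Lambda_m(\Om)\subset\Lambda_s(\Om)$. Together with \eqref{eq:split}, this proves Theorem \ref{thm:main}.\qed

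\section{Remarks on the dilation hypothesis}\label{sec:hyp}

We first explain why \eqref{eq:KR} has to be weakened.

\begin{proposition}\label{prop:literal}
Fix $\delta$. If $\chi_1=1$ near $0\in\bd\Om_\delta$ and $\Om_\delta\not\subset\supp\chi_2$, then \eqref{eq:KR} fails for $s=n+1$, whatever $m$ and $M$ are.
\end{proposition}

\begin{proof}
Let $W=\Om_\delta\setminus\supp\chi_2$. The functions $B_\delta u$ with $u\in C_c^\infty(W)$ are dense in $A^2(\Om_\delta)$, since an element orthogonal to all of them vanishes on the nonempty open set $W$. For such $f=B_\delta u$, \eqref{eq:KR} and Sobolev's lemma would give $\sup|\chi_1f|\le C\no{f}_{L^2}$. By density this would hold on all of $A^2(\Om_\delta)$, so the Bergman kernel would be bounded on the diagonal near $0$. But on a smoothly bounded pseudoconvex domain, the kernel on the diagonal is at least a constant times the inverse square of the boundary distance \cite{OhTa87}.
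\end{proof}

Read literally, then, the hypothesis of \cite[Theorem 1.3]{KR} forces $U\cap\bd\Om=\emptyset$, a case that Theorem \ref{thm:main} includes. Definition \ref{def:good} does not have this defect.

\begin{remark}\label{rem:ball}
For the ball $\{|z+e_1|<1\}$, take $\rho_*=\frac12$ and $\phi_j(\delta)=\sqrt\delta$ for $j\ge2$. Condition (1) is immediate. With $z=(z_1,z')$, the kernel of $\Om_\delta$ is $c_nF^{-n-1}$, where
\[
F(z,w)=z_1+\bar w_1+\delta z_1\bar w_1+z'\cdot\bar w' .
\]
For $z,w\in\Om_\delta$ we have $-2\Rre F(z,w)\ge|F(z,z)|+|z'-w'|^2$. Expanding $F(z,w)-F(z,z)$ then gives $|z-w|\les|F|+|F|^{1/2}$ for $|z|\le\frac12$. So if $|z|<\rho/2$ and $|w|\ge\rho$, then $|F|\ges1+|w|$ and $|D^sF^{-n-1}|\les(1+|w|)^{-n-1}$, uniformly in $\delta$. The last function is in $L^2(\C^n)$, and \eqref{eq:hyp} follows.
\end{remark}

\begin{remark}
The proof of the kernel estimates in \cite{KR} uses unitary coordinates, as we have done, but nonlinear ones are also admissible. Replace $\Phi_\delta$ by $\Phi_\delta\circ H_\xi$, where $H_\xi$ is biholomorphic on a fixed neighborhood of $\overline\Om$ and agrees to first order at $\xi$ with coordinates as in Definition \ref{def:good}. Assume that $H_\xi'$ and its inverse are bounded, locally uniformly in $\xi$. For small $\rho$ we then have, in Section \ref{sec:kernel}, $r_\delta(-te_1)\le-t/2$, and $\hat z=-te_1+O(t^2)$ when $t=d(z)/\delta$. It thus suffices to halve the radii in $\Gamma$ and to decrease $\rho$. The transformation law for $B$ acquires the factor $\det H_\xi'$, which is bounded below and has bounded derivatives, so it affects only the constants. Section \ref{sec:main} is unchanged.
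\end{remark}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

\noindent\emph{Step 1: geometry.} The defining function is plurisubharmonic, strictly so where $\zeta\ne0$, and its radial derivative is positive on $\bd\Om$. So only the points $(e^{i\theta},0)$ need attention. Writing $z_1=e^{i\theta+w/2}$ there gives the local defining function
\[
\Rre w+F(\zeta),\qquad F=-\log(1-P-|\zeta|^{10}),
\]
and $F$ is comparable to $|\zeta|^8$. The weight $(1,8,8,8)$ is therefore distinguished, and the Catlin multitype satisfies $8\le m_2\le m_3\le m_4$.

Consider a holomorphic curve $(w(t),\zeta(t))$ vanishing to order $\nu$ at $0$. If $w$ has order $\nu$, so does the defining function along the curve. Otherwise $\zeta$ has order $\nu$, and the mean of the defining function over $|t|=\epsilon$ is comparable to $\epsilon^{8\nu}$. Hence the D'Angelo type satisfies $\Delta_1\le8$. Catlin's inequalities $m_{n+1-j}\le\Delta_j\le\Delta_1$ \cite{Cat84} now show that both multitypes are $(1,8,8,8)$.

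\medskip\noindent\emph{Step 2: testing on monomials.} This is a familiar method on Reinhardt domains; see \cite{Zey13,Zey20}. By duality it suffices to treat $p>2$. Suppose that $B$ is bounded on $L^p(\Om)$. The monomials are an orthogonal basis of $A^2(\Om)$, and for a monomial $g$ the function $|g|^{p'-2}g$ is orthogonal to all the others. Its projection is thus $\no{g}_{p'}^{p'}\no{g}_2^{-2}g$, which gives
\begin{equation}\label{eq:mono}
\no{g}_p\no{g}_{p'}\les\no{g}_2^2 .
\end{equation}
Take $g=z_1^k\zeta_1\zeta_3^{l-1}$. Integrating in $z_1$, we find
\[
\no{g}_q^q=\frac{2\pi}{qk+2}\int_{\C^3}|\zeta_1\zeta_3^{l-1}|^q\,(1-P-|\zeta|^{10})_+^{qk/2+1}\,d\zeta .
\]
Replace $\zeta$ by $k^{-1/8}\zeta$ and let $k\to\infty$ with $l$ fixed. Since $P$ is homogeneous of degree $8$, dominated convergence gives
\[
k^{1+(ql+6)/8}\no{g}_q^q\longrightarrow\frac{2\pi}q\int_{\C^3}|\zeta_1\zeta_3^{l-1}|^qe^{-qP/2}\,d\zeta=\frac{2\pi}q\,A_qI_q .
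\]
Here we have substituted $\zeta=(ux,uy,u)$, rescaled $u$, and set
\[
A_q=\int_\C\big(|u|^le^{-|u|^8/2}\big)^q|u|^4\,du,\qquad
I_q=\int_{\C^2}\frac{|x|^q\,dx\,dy}{(1+|x|^8+|y|^8+|x^2y|^2)^{(ql+6)/8}},
\]
with Lebesgue measure throughout. The powers of $k$ cancel in \eqref{eq:mono}, and $A_2\le A_p^{1/p}A_{p'}^{1/p'}$ by H\"older's inequality. Therefore, uniformly in $l$,
\begin{equation}\label{eq:I}
I_p^{1/p}I_{p'}^{1/p'}\les I_2 .
\end{equation}

\medskip\noindent\emph{Step 3: letting $l\to\infty$.} If $l^{-3/16}\le\lambda\le l^{-1/8}$, then $|x|^8+|y|^8+|x^2y|^2\le3/l$ on the polydisc $\{|x|<\lambda,\ |y|<l^{-1/2}\lambda^{-2}\}$. Hence $I_q\ges l^{-1}\lambda^{q-2}$. Choosing the largest $\lambda$ for $q=p$ and the smallest for $q=p'$, we obtain
\[
I_p^{1/p}I_{p'}^{1/p'}\ges l^{-1+(1-2/p)/16}.
\]
On the other hand, with $\sigma=|x|^4$ and $\tau=|y|^2$, we have for large $l$
\[
I_2\les\int_0^\infty\!\!\int_0^\infty\frac{d\tau\,d\sigma}{(1+\sigma^2)(1+\tau^4)(1+\sigma\tau)^{(l-5)/4}}
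\les\int_0^\infty\min\Big\{1,\frac1{l\sigma}\Big\}\frac{d\sigma}{1+\sigma^2}\les\frac{\log l}{l}.
\]
Since $p>2$, this contradicts \eqref{eq:I}.\qed

\section{Appendix}

Besides Sobolev's lemma and the fact that the spaces $L^p_s(\Om)$ interpolate between those of integer order \cite{Tri83}, Section \ref{sec:main} uses three real-variable facts. They hold on every smoothly bounded domain.

\begin{proposition}
Let $k$ and $m$ be integers.
\begin{enumerate}
\item \textup{(Hardy's inequality; see \cite{Kuf85}.)} If $0\le m\le k$, $1<p<\infty$ and $g\in C^\infty(\Om)$, then
\begin{equation}\label{eq:hardy}
\no{g}_{L^p_m(\Om)}\les\no{d^{k-m}D^kg}_p .
\end{equation}
\item \textup{(The Hardy--Littlewood lemma; see \cite{Kra83,McSt94}.)} If $0<s<k$ and $g\in C^\infty(\Om)$, then
\begin{equation}\label{eq:HL}
\no{g}_{\Lambda_s(\Om)}\les\no{d^{k-s}D^kg}_\infty .
\end{equation}
\item \textup{(Smoothing; see \cite{Kra83,McSt94}.)} If $0<s<m$, $g\in\Lambda_s(\Om)$ and $0<t\le\operatorname{diam}\Om$, there is $g_t\in C^\infty(\overline\Om)$ with
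\begin{equation}\label{eq:approx}
\no{g-g_t}_\infty+t^m\no{D^mg_t}_\infty\les t^s\no{g}_{\Lambda_s(\Om)} .
\end{equation}
\end{enumerate}
\end{proposition}

\end{document}
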